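\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\D{\mathfrak D}
\def\LL{\mathcal L}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Optimal bounds on Hausdorff dimension]{Optimal bounds on the Hausdorff dimension of continued fraction Cantor sets: alternation, exact errors, and quasi-quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenkinson and Pollicott justified 100 decimal digits of the dimension of $E_2$ by bounding the error in their periodic point algorithm. We determine this error asymptotically, including the constant, for every finite set of continued fraction digits. We also show that the approximations are themselves rigorous bounds: the one using periods up to $n$ lies below the dimension if $n\equiv0,1\pmod 4$, and above it otherwise. The opposite bound can be read off from the last three computed Taylor coefficients of the determinant.

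The key fact is that, for every digit set and every positive parameter, the eigenvalues of the transfer operator are simple and alternate in sign. By a separate method we show that the dimension can be enclosed in an interval of length $2^{-N}$ using $N^2(\log N)^{O(1)}$ bit operations.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $A\subset\N$ with at least two elements, let $E_A$ be the Cantor set of irrationals in $(0,1)$ having all their continued fraction digits in $A$, and let $d$ be its Hausdorff dimension. The standard example is $E_2=E_{\{1,2\}}$, whose dimension was estimated by Good \cite{good}, Hensley \cite{hensley1989} and Falk \& Nussbaum \cite{fn}, among others.

Jenkinson \& Pollicott \cite{jp} express $d$ as a zero of a determinant $\D(s)=\sum_{n\ge0}\delta_n(s)$. They approximate it by a zero $s_n$ of the partial sum $\D_n$, which involves only points of period at most $n$. In \cite{jp100} they bound the discarded tail using approximation numbers on a Hardy space, and deduce that $s_{25}$ gives 100 decimal digits of $\dim(E_2)$. Their general error bound certifies asymptotically $0.1456\ldots n^2$ digits, and their tables indicate that the true accuracy is considerably higher.

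Later records rely on polynomial test functions instead. Pollicott \& Vytnova \cite{pv} obtained 200 digits, and De Leo \cite{deleo} obtained 17002. Hensley \cite{hensley1996} had shown that $N$ digits can be found in polynomial time. In the method of \cite{deleo}, a single application of the transfer operator takes about $N^2$ multiplications of $N$-digit numbers, so at least cubic time asymptotically; the running time observed there is about $N^{2.65}$.

In this article we report no new computation, and the numerical record of \cite{deleo} stands. Instead we prove three results which hold for every $A$.

The first (Theorem \ref{bounds}) removes the need for an a priori error estimate. For every $n\ge1$,
$$
s_n<d\quad\text{if } n\equiv0,1 \pmod 4,\qquad s_n>d\quad\text{if } n\equiv2,3\pmod 4,
$$
where $s_n$ is any positive zero of $\D_n$. Moreover the tail $\D-\D_n$ is bounded by an explicit expression in $\delta_{n-2},\delta_{n-1},\delta_n$, which asymptotically overestimates it by a factor less than 7.

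The second (Theorem \ref{error}) gives the exact size of the error. For $E_2$, with $\varphi$ the golden ratio and an explicit constant $C>0$, it reads
$$
|s_n-d|\sim C\,\varphi^{-(n+1)(n+2d)}e^{c\sqrt n},\qquad c=\frac{5^{1/4}(1-2^{-1/2})\,\zeta(3/2)}{\sqrt\pi}.
$$
Thus period $n$ yields asymptotically $n^2\log_{10}\varphi=0.2089\ldots n^2$ digits, and no analysis of $s_n$ can yield more.

The third (Theorem \ref{time}) is an algorithm which encloses $d$ to within $2^{-N}$ in $N^2(\log N)^{O(1)}$ bit operations. To our knowledge no subcubic bound had been proved.

The first result rests on the alternation in sign of all the eigenvalues of the transfer operator (Theorem \ref{alternation}), which we prove for infinite digit sets too. For $A=\N$ and $s=1$, simplicity and alternation were conjectured by Babenko \& Yur'ev and by Mayer \& Roepstorff respectively, and were recently proved by Alkauskas \cite{alkauskas}. Like him, we compare the operator with its first branch. Our comparison is variational, and takes place in the self-adjoint model of Babenko \cite{babenko} and Mayer \& Roepstorff \cite{mr}. It reduces the problem to the positivity of a tridiagonal matrix, which can be checked by hand. The first few eigenvalues need an additional argument, modelled on that of Wirsing \cite{wirsing}. The second result comes from a strong Szeg\H{o} theorem in the same model.

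\section{Preliminaries}

\subsection{Continued fractions}
Write $T_b(z)=1/(z+b)$, and set
$$
a=\min A,\qquad \kappa=\sqrt{a^2+4},\qquad \xi=\tfrac12(\kappa-a),\qquad q=\xi^2 .
$$
Then $\xi$ is the attracting fixed point of $T_a$, and
$$
1-q=a\xi,\qquad 1+q=\kappa\xi,\qquad \kappa\ge\sqrt5,\qquad q\le\varphi^{-2}.
$$
The map $\zeta(z)=(z-\xi)/(z+\xi^{-1})$ takes the half-plane $\operatorname{Re}z>-a/2$ onto the unit disc, and $\zeta\circ T_a=-q\zeta$. Hence each $T_b$, $b\geq a$, maps this half-plane into $\{|\zeta|<q\}$. Fix $r\in(q,1)$ so that the disc $\Omega=\{|\zeta|<r\}$ contains $[0,1]$.

\subsection{Transfer operators}
The transfer operator
$$
\LL_sf(z)=\sum_{b\in A}(z+b)^{-2s}f(T_bz)
$$
is trace class on the Hardy space $H^2(\Omega)$, and is holomorphic in $s$. We use the following standard facts for $s>0$ (see \cite{jp,jp100,mu,ruelle}). There is a simple eigenvalue $\lambda_0(s)>0$, strictly larger in modulus than all others. It has an eigenfunction $h$, positive on $[0,1]$, with $\lambda_0^{-n}\LL_s^n1\to h$ uniformly there, and the dual operator has a corresponding probability eigenmeasure. Finally $\lambda_0'(s)<0$ and $\lambda_0(d)=1$.

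\subsection{Determinant}
Write
$$
\det(I-z\LL_s)=\sum_{n\ge0}\delta_n(s)z^n,\qquad \D=\sum_{n\ge0}\delta_n,\qquad \D_n=\sum_{j=0}^n\delta_j .
$$
By the trace formula \cite{ruelle}, $\delta_n(s)$ is determined by the points of period at most $n$, and does not depend on the choice of disc. The functions $\D_n$ converge to $\D$ locally uniformly in $\mathbb C$.

\section{Laguerre functions, eigenvalue bounds, alternation}

Fix $s>0$, and put $\nu=2s-1$.

\subsection{Laguerre functions}
The functions
$$
\ell_k(u)=\Big(\frac{k!}{\Gamma(k+2s)}\Big)^{1/2}u^{\nu/2}e^{-u/2}L_k^{(\nu)}(u),\qquad k\ge0,
$$
form an orthonormal basis of $L^2(0,\infty)$, and we identify a vector with its sequence of coordinates. Let $X$ be multiplication by $u$. By the three-term recurrence, $X$ is a Jacobi matrix with diagonal entries $2j+2s$ and off-diagonal entries $-a_{j+1}$, where $a_j=\sqrt{j(j+\nu)}$. The finitely supported sequences are a core, and for real $y$ of this kind
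\begin{equation}\label{form}
\langle Xy,y\rangle=\sum_{j\ge0}\big(\sqrt{j+2s}\,y_j-\sqrt{j+1}\,y_{j+1}\big)^2 .
\end{equation}
Define
$$
g(u)=\sum_{b\in A}e^{-(b-a)u/\kappa},\qquad G=g(X),\qquad D\ell_k=\xi^{2s}(-q)^k\ell_k .
$$
Since $1/(1-e^{-x})\le1+1/x$, we have
\begin{equation}\label{gbound}
1<g(u)\le\min\{|A|,\,1+\kappa/u\}.
\end{equation}

\begin{lemma}\label{model}
The operators $\LL_s$ and $GD$ have the same non-zero eigenvalues, with the same algebraic multiplicities.
\end{lemma}

\begin{proof}
Let $\LL^{(b)}$ be the summand of $\LL_s$ with digit $b$. The functions $e_k(z)=(z+\xi^{-1})^{-2s}\zeta(z)^k$ satisfy $\LL^{(a)}e_k=\xi^{2s}(-q)^ke_k$. Also $\LL^{(b)}f(z)=\LL^{(a)}f(z+b-a)$. The injection
$$
\Phi v(z)=\int_0^\infty v(u)\,u^{\nu/2}e^{-u(z+a/2)/\kappa}\,du
$$
of $L^2(0,\infty)$ into $H^2(\Omega)$ sends $\ell_k$ to $\kappa^{2s}(\Gamma(k+2s)/k!)^{1/2}e_k$. It turns multiplication by $e^{-tu/\kappa}$ into translation by $t$. Hence $\LL_s\Phi=\Phi GD$.

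Any $f\in H^2(\Omega)$ has an expansion $\sum f_ke_k$ with $\limsup|f_k|^{1/k}\le 1/r<1/q$. So $\LL^{(a)}f$, and therefore $\LL_sf$, lies in the range of $\Phi$. This range thus contains every generalised eigenvector with non-zero eigenvalue.
\end{proof}

The operator $GD$ is similar to the compact self-adjoint operator $G^{1/2}DG^{1/2}$. Label its positive eigenvalues $\lambda_0\ge\lambda_2\ge\cdots$ and its negative eigenvalues $\lambda_1\le\lambda_3\le\cdots$, and put $x_k=|\lambda_k|$. For $\epsilon=\pm1$ and $t>0$, the min-max principle shows that the number of eigenvalues with $\epsilon\lambda>t$ is the maximal dimension of a real subspace on which
\begin{equation}\label{minmax}
\epsilon\langle Dv,v\rangle>t\langle G^{-1}v,v\rangle\qquad(v\ne0).
\end{equation}

\subsection{Eigenvalue bounds}
We first record a test for positivity.

\begin{lemma}\label{riccati}
Let $(U_j)$ be a bounded real sequence. Suppose there are numbers $\gamma_j>-j-2s$ with $\gamma_0\le U_0$ and
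\begin{equation}\label{ric}
\gamma_j\le U_j+\frac{j\gamma_{j-1}}{\gamma_{j-1}+j-1+2s}\qquad(j\ge1).
\end{equation}
Then $X+\operatorname{diag}(U_j)\ge0$.
\end{lemma}

\begin{proof}
The minimum over $y_{j-1}$ of $\gamma_{j-1}y_{j-1}^2+(\sqrt{j-1+2s}\,y_{j-1}-\sqrt j\,y_j)^2$ is $y_j^2$ times the fraction in (\ref{ric}). By induction, the sum of the terms of (\ref{form}) with $j<i$, plus $\sum_{j\le i}U_jy_j^2$, is at least $\gamma_iy_i^2$. For finitely supported $y$, take $i$ beyond the support.
\end{proof}

\begin{prop}\label{eigbounds}
We have
$$
x_k>\xi^{2s}q^k\quad(k\ge0),\qquad x_{k+1}\le\xi^{2s}q^k\quad(k\ge2),\qquad x_2\le0.9\,\xi^{2s}.
$$
\end{prop}

\begin{proof}
Since $g>1$, inequality (\ref{minmax}) holds with $\epsilon=(-1)^k$ and $t=\xi^{2s}q^k$ on the span of $\ell_k,\ell_{k-2},\ldots$. This gives the lower bound.

For the upper bounds, write $\epsilon D/t=\operatorname{diag}(W_j)$, and let $Z$ be the finite set of $j$ with $W_j\ge1$. We want to show that at most $|Z|$ eigenvalues satisfy $\epsilon\lambda>t$. It suffices to show that $\langle G^{-1}v,v\rangle\ge\sum W_jv_j^2$ whenever $v$ vanishes on $Z$. With $y=\kappa(X+\kappa)^{-1}v$, (\ref{gbound}) gives
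$$
\langle G^{-1}v,v\rangle\ge\langle X(X+\kappa)^{-1}v,v\rangle=\|v-y\|^2+\kappa^{-1}\langle Xy,y\rangle .
$$
For $j\notin Z$ we have $(v_j-y_j)^2-W_jv_j^2\ge-W_jy_j^2/(1-W_j)$. So it is enough to prove that
\begin{equation}\label{goal}
X+\operatorname{diag}(U_j)\ge0,\qquad\text{where}\quad
U_j=\begin{cases}\kappa&j\in Z,\\ -\kappa W_j/(1-W_j)&j\notin Z.\end{cases}
\end{equation}

In both cases below, $U_j$ is independent of $s$. Let $X_{1/2}$ denote $X$ at $s=1/2$, and let $|y|=(|y_j|)_j$. If $s\ge1/2$, then $2a_{j+1}\le 2(j+1)+\nu$ gives
$$
\langle Xy,y\rangle\ge\langle X_{1/2}|y|,|y|\rangle+\nu\sum_j(y_j^2-|y_jy_{j+1}|)\ge\langle X_{1/2}|y|,|y|\rangle .
$$
We may therefore assume that $s\le1/2$, and we apply Lemma \ref{riccati}. When $\gamma_{j-1}\ge0$, the fraction in (\ref{ric}) is at least $\pi_j(\gamma_{j-1})$, where $\pi_j(\gamma)=j\gamma/(j+\gamma)$ increases with $j$.

\emph{The tail.} Suppose that $\gamma_{i-1}\ge0$, $W_i=-\eta$ and $W_{i+1}=q\eta$, with $0<\eta\le q$. Then we may take $\gamma_i=U_i$ and $\gamma_{i+1}=0$. Indeed
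$$
U_{i+1}+\pi_1(U_i)=-\frac{\kappa q\eta}{1-q\eta}+\frac{\kappa\eta}{1+(1+\kappa)\eta}
$$
is non-negative when $q(1+(2+\kappa)\eta)\le1$. This holds because $(2+\kappa)q=2q+(1+q)\xi\le\varphi$ and $q\le\varphi^{-2}$. The step can be repeated indefinitely, so only the first few $\gamma_j$ remain to be chosen.

\emph{The bound on $x_{k+1}$ for $k\ge2$.} Take $\epsilon=(-1)^{k+1}$ and $t=\xi^{2s}q^k$. Then $W_j=-(-q)^{j-k}$ and $Z=\{k-1,k-3,\ldots\}$, so (\ref{goal}) gives $x_{k+1}\le t$. We have $U_j>0$ for $j\le k$, and
$$
U_{k-2}>1.95,\qquad U_{k-1}>2.236,\qquad U_k>1.118,\qquad U_{k+1}=-(1+q)/a .
$$
Take $\gamma_j=0$ for $j<k-2$, and
$$
\gamma_{k-2}=1.95,\qquad\gamma_{k-1}=2.89,\qquad\gamma_k=2.29 .
$$
These are permitted, since $\pi_1(1.95)>0.66$ and $\pi_2(2.89)>1.18$. Note that $\pi_3(2.29)>1.298$.

If $a\ge2$, then $U_{k+1}>-0.6$. We take $\gamma_{k+1}=0$ and start the tail at $i=k+2$.

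If $a=1$, then $U_{k+1}>-1.382$, $U_{k+2}>0.284$ and $U_{k+3}>-0.132$. We take
$$
\gamma_{k+1}=-0.09,\qquad\gamma_{k+2}=0.16,\qquad\gamma_{k+3}=0 .
$$
These are permitted, since the fraction in (\ref{ric}) at $j=k+2\ge4$ is at least $-0.36/2.91>-0.124$, and $\pi_5(0.16)>0.155$. The tail starts at $i=k+4$.

\emph{The bound on $x_2$.} Take $\epsilon=1$ and $t=0.9\,\xi^{2s}$, so that $W_j=(-q)^j/0.9$ and $Z=\{0\}$. Here $U_1>0$. Also $\kappa q^2=(1+q)\xi^3<0.327$, which gives $U_2>-0.44$. Since $\pi_1(2.23)>0.69$ and $\pi_2(0.69)>0.51$, we may take $\gamma_0=2.23$, $\gamma_1=0.69$ and $\gamma_2=0$. The tail starts at $i=3$.
\end{proof}

\subsection{Alternation}
Proposition \ref{eigbounds} shows that $x_2>x_3>\cdots$, and we know that $x_0>x_1$. One inequality is missing.

\begin{lemma}\label{cone}
$x_1>x_2$.
\end{lemma}

\begin{proof}
By induction, $\LL_s^n1$ is a positive combination of functions $(1+yz)^{-2s}$ with $y\ge0$. Hence $\psi(x)=x^{-2s}h(1/x)$ is a limit of positive combinations of functions $(x+y)^{-2s}$, and so is log-convex on $[1,\infty)$. For $z\in[0,1]$, the weights $p_b(z)=\psi(z+b)/(\lambda_0h(z))$ sum to 1, and $p_b'(z)/p_b(z)$ is non-decreasing in $b$. Let $\beta$ be the least digit with $p_\beta'(z)\ge0$.

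Put $Jf=(f/h)'$ on $[0,1]$. With $F=f/h$,
$$
-\lambda_0^{-1}J\LL_sf(z)=\sum_b\frac{p_b(z)}{(z+b)^2}Jf(T_bz)+\sum_bp_b'(z)\big(F(T_\beta z)-F(T_bz)\big).
$$
If $Jf\ge0$ then every term on the right is non-negative. So $-\LL_s$ preserves the cone $\mathcal C=\{Jf\ge0\}$ in the quotient of the real Hardy space by $\R h$. Moreover, for $f\in\mathcal C$,
\begin{equation}\label{zeros}
J\LL_sf(z)=0\quad\Longrightarrow\quad Jf(T_bz)=0\ \text{ for all }b\in A .
\end{equation}
The cone is closed and has non-empty interior, and $\mathcal C\cap-\mathcal C=\{0\}$ by analyticity.

Suppose that $x_2\ge x_1$. Then $-\LL_s$ has spectral radius $x_2$ on the quotient. The Krein--Rutman theorem gives a non-zero $f\in\mathcal C$ with $-\LL_sf=x_2f$ there. A non-empty set invariant under all the $T_b$ is infinite, since its closure contains $E_A$. So (\ref{zeros}) and analyticity imply that $Jf>0$ on $[0,1]$.

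Let $f_2$ be a real eigenfunction for $\lambda_2$, and choose $t>0$ maximal such that both $f_\pm=f\pm tf_2$ lie in $\mathcal C$. Then $-\LL_sf_\pm=x_2f_\mp$. The union of the zero sets of $Jf_+$ and $Jf_-$ is non-empty by maximality, and is invariant by (\ref{zeros}). So it is infinite, and one of $f_\pm$ vanishes in the quotient. The other then vanishes too, which contradicts $f\ne0$.
\end{proof}

\begin{theorem}\label{alternation}
Let $A\subset\N$ be finite or infinite, with $|A|\ge2$, and let $s>0$ satisfy $\sum_{b\in A}b^{-2s}<\infty$. The non-zero eigenvalues of $\LL_s$ are real and algebraically simple, and satisfy
$$
\lambda_0>-\lambda_1>\lambda_2>-\lambda_3>\cdots>0 .
$$
\end{theorem}

\begin{proof}
For finite $A$ this is now proved. If $A$ is infinite, exhaust it by finite sets containing $a$. The operators converge in trace norm, because the summand with digit $b$ has trace norm $O(b^{-2s})$. Hence the eigenvalues converge. By (\ref{minmax}), each $x_k$ is non-decreasing along the exhaustion, so all the inequalities of Proposition \ref{eigbounds} persist. The facts about $\lambda_0$ and $h$ remain valid \cite{mu}, and the proof of Lemma \ref{cone} is unchanged.
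\end{proof}

From now on $A$ is again finite.

\section{Signs and ratios of Taylor coefficients}

The link between alternating zeros and stable polynomials in the next lemma is known, see Tyaglov \cite{tyaglov}. We also use a theorem of Asner \cite{asner} and Kemperman \cite{kemperman}: if $\sum b_jw^j$ is a polynomial with positive coefficients whose zeros all lie in the open left half-plane, then every minor of the matrix $(b_{2j-i})$ is non-negative. Its $2\times2$ minors give $b_nb_{n+1}\ge b_{n-1}b_{n+2}$.

\begin{lemma}\label{hurwitz}
Let $y_0>y_1>\cdots>0$ decay exponentially, and write
$$
f(z)=\prod_{k\ge0}\big(1-(-1)^ky_kz\big)=\sum_{n\ge0}(-1)^{n(n+1)/2}b_nz^n .
$$
Then $b_n>0$ for all $n\ge0$, and $b_{n+1}/b_n\le b_{n-1}/b_{n-2}$ for all $n\ge2$.
\end{lemma}

\begin{proof}
The zeros and poles of $f(z)/f(-z)$ are real, simple and interlacing, and its derivative at 0 is negative. The same holds for the partial products. So this function exchanges the upper and lower half-planes. Now
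$$
B(w):=\sum b_nw^n=\tfrac12\big((1+i)f(iw)+(1-i)f(-iw)\big).
$$
If $B(w)=0$ then $f(iw)/f(-iw)=i$, and therefore $\operatorname{Re}w<0$. The function $B$ is real, entire of order zero, and not a polynomial. By Hadamard's theorem it is an infinite product of linear and quadratic factors with positive coefficients. Hence $b_n>0$, and the inequality follows by applying the Asner--Kemperman theorem to the partial products.
\end{proof}

Removing the leading eigenvalue, write
$$
\prod_{k\ge1}(1-\lambda_kz)=\sum_{n\ge0}\tilde\delta_nz^n,\qquad S_n=\sum_{j<n}\tilde\delta_j .
$$

\begin{lemma}\label{partial}
For all $s>0$ and $n\ge1$ we have $(-1)^{n(n-1)/2}\tilde\delta_n>0$, $S_n>0$, and
\begin{equation}\label{identity}
\D_n(s)=\tilde\delta_n+(1-\lambda_0(s))S_n .
\end{equation}
\end{lemma}

\begin{proof}
The sign of $\tilde\delta_n$ comes from Lemma \ref{hurwitz} with $y_k=x_{k+1}$ and $z$ replaced by $-z$. Summing $\delta_j=\tilde\delta_j-\lambda_0\tilde\delta_{j-1}$ gives (\ref{identity}).

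Write $\prod_{k\ge3}(1-\lambda_kz)=\sum\hat\delta_jz^j$. Then $\hat\delta_1=x_3-x_4+\cdots>0$. By Proposition \ref{eigbounds}, $\sum_{k\ge3}x_k\le q^2/(1-q)<1/4$, so
$$
\sum_{j\ge2}|\hat\delta_j|\le e^{1/4}-5/4<0.04 .
$$
Let $p_0,p_1,\ldots$ be the partial sums of the coefficients of $(1+x_1z)(1-x_2z)$. They lie in $(0,1+x_1]$. Since $x_2\le0.9$, we have $p_i\ge(1+x_1)/10$ for $i\ge1$. Thus $S_1=1$, and for $n\ge2$,
$$
S_n=\sum_{j<n}\hat\delta_jp_{n-1-j}\ge(1+x_1)(0.1-0.04)>0.\qedhere
$$
\end{proof}

\section{Asymptotics of Taylor coefficients}

Define the even Schwartz function $F(w)=\log g(w^2)$, and set
\begin{equation}\label{constants}
\hat F(y)=\frac1{2\pi}\int_\R F(w)e^{iwy}\,dw,\qquad c=\frac1\pi\int_\R F(w)\,dw,\qquad\sigma=\frac12\int_0^\infty y\hat F(y)^2\,dy .
\end{equation}
These depend only on $A$. For a set $S$ of indices, let $G_S$ be the corresponding principal submatrix of $G$, and let $G_n=G_{\{0,\ldots,n-1\}}$. We shall find the asymptotics of $\det G_n$, and then compare $\delta_n$ with it.

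\begin{remark}
The formula we obtain for $\det G_n$ has the same shape as Basor's formula for Bessel operators \cite{basor}. The use of resolvents of Jacobi matrices follows Breuer \& Duits \cite{bd}, and Liu \cite{liu} proves related central limit theorems at spectral edges. We give a direct proof.
\end{remark}

\subsection{Diagonal entries}
For an even Schwartz function $H$, let $\langle H\rangle_k=\int_0^\infty H(\sqrt u)\,\ell_k(u)^2\,du$.

\begin{lemma}\label{trace}
With $c_H=\pi^{-1}\int_\R H$, we have
$$
\langle H\rangle_k=\frac{c_H}{2\sqrt k}+O(k^{-3/2}),\qquad\sum_{k<n}\langle H\rangle_k=c_H\sqrt n-\frac\nu2H(0)+o(1).
$$
\end{lemma}

\begin{proof}
The function $\psi(w)=\sqrt{2w}\,\ell_k(w^2)$ satisfies $\psi''=(V-E)\psi$, where $V=w^2+(\nu^2-\frac14)w^{-2}$ and $E=4(k+s)$ (see \cite[\S5.1]{szego}). Hence $\rho=\psi^2$ satisfies $\rho'''=4(V-E)\rho'+2V'\rho$. Multiply by an odd Schwartz function $\chi$ and integrate by parts over $(0,\infty)$. The boundary term is
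$$
\chi\rho''-\chi'\rho'+\chi''\rho-4(V-E)\chi\rho .
$$
Near 0 we have $\rho=w^{2\nu+1}(\rho_0+O(w^2))$. The terms of order $w^{2\nu}$ cancel, so the boundary term is $O(w^{4s})$ and tends to 0. We obtain
$$
16(k+s)\langle\chi'\rangle_k=\langle H_1\rangle_k,\qquad H_1=4w^2\chi'+4w\chi-\chi'''+(4\nu^2-1)\frac{w\chi'-\chi}{w^3}.
$$
Here $H_1$ is an even Schwartz function independent of $k$. We also have the classical integral
$$
\langle e^{-w^2}\rangle_k=\frac{\Gamma(2k+2s)}{2^{2k+2s}\,k!\,\Gamma(k+2s)}=\frac1{\sqrt{4\pi k}}+O(k^{-3/2}).
$$
Write $H=\sqrt\pi\,c_He^{-w^2}+\chi'$ with $\chi$ odd and Schwartz. Since $\langle H_1\rangle_k$ is bounded, we get $\langle H\rangle_k=O(k^{-1/2})$ for every $H$. Applying this to $H_1$ proves the first assertion.

It follows that $\sum_{k<n}\langle H\rangle_k=c_H\sqrt n+\gamma+o(1)$ for some constant $\gamma$, and that
$$
\sum_ke^{-2\tau(k+s)}\langle H\rangle_k=c_H\sqrt{\pi/(8\tau)}+\gamma+o(1)\qquad(\tau\to0^+).
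$$
By the Hille--Hardy formula \cite[\S5.1]{szego}, the left side equals
$$
\frac12\int_0^\infty H(\sqrt{z\sinh\tau})\,e^{-z\cosh\tau}I_\nu(z)\,dz .
$$
Write $e^{-z}I_\nu(z)=(2\pi z)^{-1/2}+\eta(z)$. Then $\eta$ is integrable, and $\int_0^\infty\eta=-\nu$, as one sees from $\int_0^\infty e^{-z\cosh\tau}I_\nu(z)\,dz=e^{-\nu\tau}/\sinh\tau$. The term $(2\pi z)^{-1/2}$ contributes $c_H\sqrt{\pi/(8\tau)}+o(1)$. By dominated convergence, $\eta$ contributes $-\nu H(0)/2+o(1)$. Hence $\gamma=-\nu H(0)/2$.
\end{proof}

\subsection{Principal minors}

\begin{lemma}\label{szego}
$\log\det G_n=c\sqrt n+(\frac12-s)\log|A|+\sigma+o(1)$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the first $n$ coordinates, and put $\Lambda_n=\log\det G_n-\tr(P\log G)$. By Lemma \ref{trace}, we must show that $\Lambda_n\to\sigma$. Differentiating $\log\det(PG^tP)$ in $t$ gives
\begin{equation}\label{lambda}
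\Lambda_n=\int_0^1\tr\big[(PG^tP)^{-1}PG^t(I-P)(\log G)P\big]\,dt .
\end{equation}
Let $R=(X+1)^{-1}$. Then $\log G=\Theta(R)$, where $\Theta(x)=\log g(1/x-1)$ is smooth on $[0,1]$ and $\Theta(0)=0$.

The positive sequence $\omega_j=(j!/\Gamma(j+2s))^{1/2}L_j^{(\nu)}(-1)$ solves $(X+1)\omega=0$. By Perron's formula \cite[Thm.~8.22.3]{szego}, it is asymptotic to a constant multiple of $j^{-1/4}e^{2\sqrt j}$. Reduction of order gives
$$
R_{jk}=\omega_j\omega_k\sum_{i\ge k}\frac1{a_{i+1}\omega_i\omega_{i+1}}\qquad(j\le k).
$$
Hence the ratio of $R_{jk}$ to
$$
\tfrac12(j+1)^{-1/4}(k+1)^{-1/4}e^{-2|\sqrt j-\sqrt k|}
$$
is bounded, and tends to 1 as $\min(j,k)\to\infty$.

Embed our space isometrically in $L^2(\R)$ by sending $\ell_j$ to $n^{1/4}$ times the indicator function of $[(j-n)/\sqrt n,(j+1-n)/\sqrt n)$. Let $R_n$ be the image of $R$, extended by zero, and let $\Pi$ be the projection onto $L^2(-\infty,0)$. Formula (\ref{lambda}) remains true with $P$ replaced by $\Pi$ and $\log G$ by $\Theta(R_n)$.

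The kernel of $R_n$ takes the values $\sqrt nR_{jk}$. It converges pointwise to $\frac12e^{-|y-y'|}$, the kernel of $R_\infty=(1-d^2/dy^2)^{-1}$. If $y=(j-n)/\sqrt n$ and $\Delta=|\sqrt j-\sqrt n|$, then both $\sqrt{|y|}$ and $\sqrt{n/(j+1)}$ are at most $1+\Delta$. So the kernel is $O(e^{-\sqrt{|y|}})$ for bounded $y'$, and is $O(e^{-\sqrt{|y|}-\sqrt{|y'|}})$ when $yy'<0$, uniformly in $n$. By dominated convergence, $R_n\to R_\infty$ strongly, and $[\Pi,R_n]\to[\Pi,R_\infty]$ in the Hilbert--Schmidt norm $\|\cdot\|_2$.

The same two limits follow with $\Psi(R_n)$ in place of $R_n$, for any polynomial $\Psi$. They extend to $\Psi\in C^1[0,1]$, since $\|[\Pi,\Psi(Y)]\|_2\le\|\Psi'\|_\infty\|[\Pi,Y]\|_2$ for self-adjoint $Y$ with spectrum in $[0,1]$ (see \cite{kittaneh}). The inverses in (\ref{lambda}) have norm at most 1, so they converge strongly too. We may therefore pass to the limit in (\ref{lambda}).

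The operator $\Theta(R_\infty)$ is the Fourier multiplier with symbol $F$. Writing $W(\cdot)$ for the compression of a multiplier by $\Pi$, we get
$$
\lim\Lambda_n=\int_0^1\tr\big[W(e^{tF})^{-1}W(Fe^{tF})-W(F)\big]\,dt .
$$
What remains is the classical Kac--Akhiezer calculation. Split $F=F_-+F_+$ by restricting $\hat F$ to the two half-lines. Put $W_\pm=W(F_\pm)$, with the labels chosen so that
$$
W(e^{tF})=e^{tW_-}e^{tW_+},\qquad W(Fe^{tF})=e^{tW_-}W(F)e^{tW_+}.
$$
The operator under the trace is then $e^{-tW_+}W(F)e^{tW_+}-W(F)$. It vanishes at $t=0$, and its $t$-derivative is conjugate to $[W_-,W_+]$. This commutator is a product of two Hankel operators, with trace $\int_0^\infty y\hat F(y)^2\,dy=2\sigma$. So the integrand is $2\sigma t$, and the limit is $\sigma$.
\end{proof}

\begin{prop}\label{asymptotic}
For each $s>0$, as $n\to\infty$,
$$
\delta_n(s)\sim(-1)^{n(n+1)/2}\,C(s)\,\xi^{n(n-1)+2sn}e^{c\sqrt n},\qquad C(s)=\frac{|A|^{1/2-s}e^\sigma}{\prod_{k\ge1}(1-(-q)^k)} .
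$$
\end{prop}

\begin{proof}
By Lemma \ref{model}, $(-1)^n\delta_n$ is the sum of the $n\times n$ principal minors of $GD$. The index sets of size $n$ are $S(\mu)=\{\mu_i+n-i:1\le i\le n\}$, where $\mu$ runs over partitions with at most $n$ parts. Therefore
$$
\delta_n=(-1)^{n(n+1)/2}\xi^{n(n-1)+2sn}\det G_n\sum_\mu(-q)^{|\mu|}\frac{\det G_{S(\mu)}}{\det G_n}.
$$
Adjoining an index $j$ to $S$ multiplies $\det G_S$ by a Schur complement. This lies in $[1,G_{jj}]$ because $G\ge I$. Now $G_{jj}\le|A|$, and $G_{jj}\to1$ by Lemma \ref{trace}.

The set $S(\mu)$ is obtained from $\{0,\ldots,n-1\}$ by exchanging at most $\sqrt{|\mu|}$ indices, and every index involved is at least $n-|\mu|$. So the ratio of determinants is at most $|A|^{\sqrt{|\mu|}}$, and tends to 1 for each fixed $\mu$. By dominated convergence the sum tends to $\sum_\mu(-q)^{|\mu|}=\prod_{k\ge1}(1-(-q)^k)^{-1}$. Now apply Lemma \ref{szego}.
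\end{proof}

\section{The Hausdorff dimension of $E_A$}

\begin{theorem}\label{bounds}
Let $A\subset\N$ be finite with $|A|\ge2$, and let $d=\dim(E_A)$.
\begin{enumerate}
\item[(i)] Let $n\ge1$. If $n\equiv0,1\pmod4$ then $\D_n>0$ on $[d,\infty)$. If $n\equiv2,3\pmod4$ then $\D_n<0$ on $(0,d]$. Thus every positive zero of $\D_n$ is a strict lower bound for $d$ in the first case, and a strict upper bound in the second.
\item[(ii)] For every $s>0$, $\D(s)$ has the sign of $s-d$, and $(-1)^{n(n+1)/2}\delta_n(s)>0$ for all $n$.
\item[(iii)] Let $s>0$ and $n\ge2$. If $\theta=\max\{|\delta_n/\delta_{n-1}|,|\delta_{n-1}/\delta_{n-2}|\}$ is less than 1 at $s$, then
$$
|\D(s)-\D_n(s)|\le\frac{\theta}{1-\theta}\,|\delta_n(s)| .
$$
For fixed $s$, this applies for all large $n$, and the ratio of the right side to the left tends to $\xi^{-4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{partial}, because $1-\lambda_0(s)$ has the sign of $s-d$.

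Since $\lambda_k\le0.9$ for $k\ge1$, the product $\prod_{k\ge1}(1-\lambda_k)$ is positive. This gives the sign of $\D=\prod_{k\ge0}(1-\lambda_k)$. The sign of $\delta_n$ follows from Theorem \ref{alternation} and Lemma \ref{hurwitz}.

The same lemma shows that $r_j=|\delta_{j+1}/\delta_j|$ satisfies $r_{j+2}\le r_j$. So $r_j\le\theta$ for all $j\ge n$, and summing a geometric series gives the bound in (iii). By Proposition \ref{asymptotic}, $r_j\sim\xi^{2j+2s}$. Hence the ratio of the two sides is asymptotic to $r_{n-2}/r_n$, which tends to $\xi^{-4}$.
\end{proof}

For $E_2$, and for every $A$ containing the digit 1, the factor in (iii) is $\varphi^4<7$. For a general $A$ it is the constant $\xi^{-4}$, which depends only on the least digit; the figure 7 in the introduction refers to the case $1\in A$.

\begin{theorem}\label{error}
Let $A\subset\N$ be finite with $|A|\ge2$. For all large $n$, the zero $s_n$ of $\D_n$ nearest to $d=\dim(E_A)$ is real, and
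$$
s_n-d\sim(-1)^{(n+1)(n+2)/2}\,\frac{C(d)}{\D'(d)}\,\xi^{(n+1)(n+2d)}e^{c\sqrt n}.
$$
Here $\D'(d)>0$, and $c$ and $C$ are given by (\ref{constants}) and Proposition \ref{asymptotic}.
\end{theorem}

\begin{proof}
We have $\D'(d)=-\lambda_0'(d)\prod_{k\ge1}(1-\lambda_k(d))>0$. By Rouch\'e's theorem, for large $n$ the function $\D_n$ has exactly one zero $s_n$ near $d$. It is real by symmetry, and $s_n\to d$. Hence $s_n-d\sim-\D_n(d)/\D'(d)$. Finally $-\D_n(d)=\sum_{j>n}\delta_j(d)\sim\delta_{n+1}(d)$, and Proposition \ref{asymptotic} applies.
\end{proof}

For $E_2$ we have $\xi=\varphi^{-1}$ and $F(w)=\log(1+e^{-w^2/\sqrt5})$. Expanding the logarithm gives the value $c=0.6455\ldots$ stated in the introduction.

\begin{remark}
We illustrate these results with the values for $E_2$ tabulated in \cite{jp100}, which we have not recomputed. By Theorem \ref{bounds}(i), $s_{25}<d<s_{23}$. The tabulated values of these two numbers agree to 119 decimal places, so the theorem of \cite{jp100} is sharpened with no tail estimate at all.

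Near $d$, the tables give
$$
\delta_{23}\approx2.454\times10^{-110},\quad\delta_{24}\approx3.833\times10^{-120},\quad\delta_{25}\approx-2.284\times10^{-130}.
$$
With these values the bound in Theorem \ref{bounds}(iii) is about $3.6\times10^{-140}$, compared with $7.2\times10^{-103}$ in \cite{jp100}. Since $\D'(d)\approx1.52$, this is the accuracy needed for the 139 digits which were left there as empirical. As a check, the formula of Proposition \ref{asymptotic} gives about $-2.3\times10^{-130}$ at $n=25$.
\end{remark}

\section{Computation time}

By Theorem \ref{error}, the periodic point algorithm needs periods of order $\sqrt N$ to reach $N$ digits, and hence superpolynomially many orbits. We now describe a faster method. Like \cite{deleo} it uses iterative refinement, a standard device in numerical linear algebra. The gain comes from refining recursively, with the number of unknowns decreasing along with the precision.

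We write $\tilde O(p^k)$ for $p^k(\log p)^{O(1)}$. Arithmetic, exponentials and logarithms to $p$ bits cost $\tilde O(p)$ bit operations. Multiplying two polynomials of degree $O(p)$ with $O(p)$-bit coefficients costs $\tilde O(p^2)$ (see \cite{bz}).

In this section $\LL_s$ acts on the Hardy space of the disc $|z-1|<5/4$, with orthonormal basis $m_k(z)=(4(z-1)/5)^k$. Define
$$
Y_sf=\LL_sf-f(1)\,m_0 .
$$
The operator $I-Y_d$ is injective. Indeed, if $Y_df=f$ then integration against the eigenmeasure gives $f(1)=0$. So $f$ is a multiple of $h$ vanishing at 1, and is therefore zero. Since $Y_d$ is compact, $Z_s=Y_s(I-Y_s)^{-1}$ is holomorphic in a neighbourhood of some closed interval $K$, with dyadic endpoints and with $d$ in its interior.

If $|z-1|\le3/2$ then $|T_bz-1|\le1$. By Cauchy's estimate, the $(j,k)$ entry of $Y_s$ is $O((5/6)^{j+k})$. The same holds for $Z_s=Y_s+Y_s(I-Y_s)^{-1}Y_s$, uniformly for $s\in K$. Consequently, to find $Y_sv$ or $Z_sv$ to within $2^{-p}$ for bounded $v$, we need only $O(p)$ bits of $s$, and $O(p)$ bits of each of the first $O(p)$ coefficients of $v$. The answer has the same size. Inputs will always be rounded in this way.

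\begin{lemma}\label{apply}
For $s\in K$ and $\|v\|=O(1)$, the vector $Y_sv$ can be computed to within $2^{-p}$ in $\tilde O(p^2)$ bit operations.
\end{lemma}

\begin{proof}
If $v=\sum_{k\le M}v_km_k$ with $M=O(p)$, then
$$
\LL_sv(z)=\sum_{b\in A}(z+b)^{-2s-M}\sum_{k\le M}v_k\big(\tfrac45(1-z-b)\big)^k(z+b)^{M-k}.
$$
The inner sum is a polynomial in $m_1$, whose coefficients are rationals of $O(p)$ bits with a common denominator. We compute it exactly by recursively splitting the sum in half. There are $O(\log p)$ levels, each costing $\tilde O(p^2)$.

The first $O(p)$ Taylor coefficients of $(z+b)^{-2s-M}$ are obtained from one real power and the binomial recurrence. All numbers involved, and all amplification factors for rounding errors, are at most $2^{O(p)}$. So a working precision of $O(p)$ bits suffices. One further polynomial multiplication for each $b$ completes the computation.
\end{proof}

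\begin{lemma}\label{solve}
For $s\in K$ and $\|v\|\le1$, the vector $Z_sv$ can be computed to within $2^{-p}$ in $\tilde O(p^2)$ bit operations.
\end{lemma}

\begin{proof}
Fix a large integer $B$. For $p\le2B+1$, use a fixed finite table of rational approximations to $Z_s$. Otherwise put $p_1=\lceil p/2\rceil$, and proceed as follows.
\begin{enumerate}
\item Recursively compute $y_1$ with $\|y_1-Z_sv\|\le2^{-p_1-B}$.
\item By Lemma \ref{apply}, compute an approximation $\tilde e$ to $e=Y_s(v+y_1)-y_1$, with error at most $2^{-p-B}$.
\item Recursively compute $y_2$ with $\|y_2-Z_s(2^{p_1}\tilde e)\|\le2^{-p_1-B}$.
\item Return $y=y_1+\tilde e+2^{-p_1}y_2$.
\end{enumerate}
Since $e=(I-Y_s)(Z_sv-y_1)$, we have $\|2^{p_1}\tilde e\|\le1$ for large $B$, so step (3) is legitimate. Also $Z_sv=y_1+e+Z_se$, which gives $\|y-Z_sv\|=O(2^{-p-B})$. For large $B$ this is less than $2^{-p}$, even after allowing for the rounding of inputs and output. The cost satisfies
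$$
T(p)\le2\,T(\lceil p/2\rceil+B)+\tilde O(p^2),
$$
and so $T(p)=\tilde O(p^2)$.
\end{proof}

\begin{theorem}\label{time}
For each finite $A\subset\N$ with $|A|\ge2$, there is a deterministic algorithm which, given $N$, outputs an interval of length $2^{-N}$ containing $\dim(E_A)$, using $N^2(\log N)^{O(1)}$ bit operations.
\end{theorem}

\begin{proof}
Since $\LL_s-Y_s$ has rank one,
$$
\frac{\D(s)}{\det(I-Y_s)}=1-\big((I-Y_s)^{-1}m_0\big)(1)=-(Z_sm_0)(1).
$$
This function is holomorphic near $d$, and has a simple zero there by Theorem \ref{error}. By Lemma \ref{solve} it can be evaluated to within $2^{-3N}$ in time $\tilde O(N^2)$.

Apply Newton's method from a fixed rational point sufficiently close to $d$, replacing the derivative by a difference quotient with step $2^{-N}$. For large $N$ the successive errors satisfy
$$
\varepsilon_{i+1}=O(\varepsilon_i^2+2^{-N}\varepsilon_i+2^{-2N}).
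$$
After $O(\log N)$ steps the error is below $2^{-N-1}$.
\end{proof}

\begin{remark}
The interval $K$, the integer $B$, the table and the starting point are finite data depending on $A$ but not on $N$. The algorithm has not been implemented, and we make no claim about the precision at which it overtakes that of \cite{deleo}.
\end{remark}

\end{document}
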